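\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\Neg}{\hA_{<0}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\ttB}{\mathtt{B}}
\newcommand{\ttb}{\mathtt{b}}
\newcommand{\ttx}{\mathtt{x}}
\newcommand{\tty}{\mathtt{y}}
\newcommand{\ttz}{\mathtt{z}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\by}[1]{\xrightarrow{\;#1\;}}

\title[Faithfulness on bosonic extensions]{A short proof of faithfulness of the braid group action on bosonic extensions}
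\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20F36}

\begin{document}

\begin{abstract}
Kashiwara, Kim, Oh and Park showed that a braid group of finite type acts faithfully on the corresponding bosonic extension $\hA$. We give a short proof of their theorem, in all finite types, by a computation in rank two and one induction on the length of a positive braid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bosonic extension $\hA$ of a quantum group $\mathcal{U}_q(\mathfrak{g})$ is built from copies of $\mathcal{U}_q^-(\mathfrak{g})$, one for each $m\in\Z$, with generators $\{f_{i,m}\}_{i\in I}$. It first appeared in the work of Hernandez and Leclerc on quantum Grothendieck rings \cite{HL15}. It carries automorphisms $\{\TT_i\}_{i\in I}$, constructed in \cite{KKOP21,JLO,KKOP24B} on the model of Lusztig's symmetries \cite{Lus}, which define an action of the braid group $\ttB$.

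In finite type, Kashiwara, Kim, Oh and Park \cite{KKOP25} proved that this action is faithful. They showed that the subalgebra $\Neg$ generated by the $f_{i,m}$ with $m<0$ has trivial stabilizer, by establishing the formula
\begin{equation}\label{eq:meet}
\TT_{\ttx}\Neg\cap\TT_{\tty}\Neg=\TT_{\ttx\wedge\tty}\Neg,
\end{equation}
where $\wedge$ is the infimum for the prefix order on $\ttB$. Their argument relies on the lattice structure of $\ttB$ and the Garside normal form, on a non-degenerate bilinear form on $\hA$ and its adjoint operators, and on PBW bases.

In this paper, we prove the same theorem, including the triviality of the stabilizer, without these tools and without \eqref{eq:meet} (Theorem~\ref{thm:main}). The idea is to use the fact that $\TT_\tty\Neg$ is closed under multiplication. Let $\tty$ be a positive braid. If $\TT_\tty\Neg$ contains $f_{i,0}$ and $f_{j,0}$, then it contains all the root vectors attached to the pair $\{i,j\}$. By induction on length, $\tty$ must then begin with $\sigma_i\sigma_j\cdots=\sigma_j\sigma_i\cdots$. It follows that $\TT_\tty\Neg$ detects the possible first letters of $\tty$, and hence $\tty$ itself. Besides the existence of the action, we quote only two results: $\hA$ is non-zero, and every braid is a quotient of two positive braids.

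The choice of $\Neg$ as the object to be moved is due to \cite{KKOP25}. Proving faithfulness by detecting how a positive braid begins is a known strategy, used by Krammer \cite{Kra} for a linear representation and by Brav and Thomas \cite{BT} for spherical twists. Our induction is closest to H\'ee's simplification of Krammer's argument \cite{Hee} (see also \cite[\S 2.2]{Cas}). The computation in rank two is a bosonic version of those in \cite[Chapters 37 and 39]{Lus}, and we carry it out in full.

\section{Bosonic extension}

This section fixes the notation, which mostly follows \cite{KKOP25}, and records one consequence of the defining relations.

\subsection{Cartan data}
Fix a finite type Cartan matrix $(\sfc_{i,j})_{i,j\in I}$, with simple roots $\alpha_i$, root lattice $\mathsf{Q}=\bigoplus_{i}\Z\alpha_i$ and simple reflections $s_i$. Let $(\ ,\ )$ be the Weyl group invariant symmetric form on $\mathsf{Q}$ given by $(\alpha_i,\alpha_j)=d_i\sfc_{i,j}$, where the positive integers $d_i$ symmetrize the matrix. The base field is $\bfk=\mathbb{Q}(q^{1/2})$, with $q$ an indeterminate. Put $q_i=q^{d_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$, and let $[n]_i!=[1]_i\cdots[n]_i$.

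\subsection{The algebra $\hA$ and the $q$-bracket}
The \emph{bosonic extension} $\hA$ is the $\bfk$-algebra with generators $f_{i,m}$ ($i\in I$, $m\in\Z$) and relations
\begin{gather}
\sum_{r+s=1-\sfc_{i,j}}(-1)^r f_{i,m}^{(r)}f_{j,m}f_{i,m}^{(s)}=0\qquad(i\ne j),\\
f_{i,m}f_{j,p}=q_i^{(-1)^{m+p+1}\sfc_{i,j}}f_{j,p}f_{i,m}+\delta_{i,j}\delta_{p,m+1}(1-q_i^2)\qquad(m<p),\label{eq:boson}
\end{gather}
where $f_{i,m}^{(r)}=f_{i,m}^r/[r]_i!$. By \cite[Corollary 5.4]{KKOP24}, it contains a copy of $\mathcal{U}_q^-(\mathfrak{g})$. We shall use only that $\hA\neq0$.

We abbreviate $f_i=f_{i,0}$, and write $\Neg$ for the subalgebra generated by all $f_{i,m}$ with $m<0$. If $R\subset\hA$ is a subalgebra, then $R\langle x_1,\dots,x_r\rangle$ denotes the subalgebra generated by $R$ and $x_1,\dots,x_r$.

The algebra $\hA$ is $\mathsf{Q}$-graded by $\wt(f_{i,m})=(-1)^{m+1}\alpha_i$. For homogeneous $x$ and $y$, put
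\[
[x,y]_q=xy-q^{-(\wt(x),\wt(y))}yx,\qquad \rmE_i(x)=[x,f_{i,1}]_q,
\]
and extend both by linearity. Expanding the brackets gives
\begin{equation}\label{eq:Leibniz}
\rmE_i(xy)=x\,\rmE_i(y)+q^{-(\alpha_i,\wt(y))}\,\rmE_i(x)\,y.
\end{equation}
By \eqref{eq:boson}, we have $\rmE_i(f_j)=\delta_{i,j}(1-q_i^2)$, and $\rmE_i(f_{j,m})=0$ for $m<0$. Thus $\rmE_i$ vanishes on $\Neg$ but not on $f_i$, so that
\begin{equation}\label{eq:notin}
f_i\notin\Neg\quad\text{for all $i\in I$.}
\end{equation}

\section{Braid group action on $\hA$}

In this section, we recall the action and describe how a positive braid moves $\Neg$.

\subsection{Braid groups}
For $i\ne j$, let $m_{i,j}$ be $2,3,4$ or $6$ when $\sfc_{i,j}\sfc_{j,i}$ is $0,1,2$ or $3$, respectively. The braid group $\ttB$ has generators $\sigma_i$ ($i\in I$) and relations
\[
\underbrace{\sigma_i\sigma_j\sigma_i\cdots}_{m_{i,j}}=\underbrace{\sigma_j\sigma_i\sigma_j\cdots}_{m_{i,j}}\qquad(i\ne j).
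\]
We denote this common value by $\Delta_{i,j}$. Let $\ttB^+\subset\ttB$ be the submonoid generated by the $\sigma_i$, and let $\ell\colon\ttB\to\Z$ be the homomorphism with $\ell(\sigma_i)=1$. It is positive on $\ttB^+\setminus\{1\}$. We write $\ttx\pre\tty$ if $\ttx^{-1}\tty\in\ttB^+$. This is a partial order on $\ttB$, invariant under left multiplication.

\begin{lemma}[\cite{Gar,BS,Del}]\label{lem:frac}
Every element of $\ttB$ has the form $\ttx^{-1}\tty$ with $\ttx,\tty\in\ttB^+$.
\end{lemma}

\subsection{Braid symmetries}
Set $\kappa_i=q_i^{1/2}(1-q_i^2)^{-1}$.

\begin{theorem}[{\cite[Theorem 3.1]{KKOP24B}}]\label{thm:action}
There is an action $\ttb\mapsto\TT_\ttb$ of $\ttB$ on $\hA$ by $\bfk$-algebra automorphisms such that $\TT_i=\TT_{\sigma_i}$ satisfies $\TT_i^{\pm1}(f_{i,m})=f_{i,m\pm1}$ and, for $j\ne i$,
\begin{align*}
\TT_i(f_{j,m})&=\kappa_i^{-\sfc_{i,j}}\sum_{r+s=-\sfc_{i,j}}(-q_i)^s f_{i,m}^{(r)}f_{j,m}f_{i,m}^{(s)},\\
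\TT_i^{-1}(f_{j,m})&=\kappa_i^{-\sfc_{i,j}}\sum_{r+s=-\sfc_{i,j}}(-q_i)^r f_{i,m}^{(r)}f_{j,m}f_{i,m}^{(s)}.
\end{align*}
\end{theorem}

These formulas show that $\TT_i$ acts on weights by $s_i$. Since $s_i$ preserves $(\ ,\ )$, we obtain
\begin{equation}\label{eq:bracket}
\TT_i[x,y]_q=[\TT_ix,\TT_iy]_q.
\end{equation}

The next lemma is an elementary counterpart of \cite[Proposition 4.7]{KKOP24B}.

\begin{lemma}\label{lem:gen}
For $\ttb=\sigma_{i_1}\cdots\sigma_{i_r}\in\ttB^+$, we have
\[
\TT_\ttb\Neg=\Neg\langle p_1,\dots,p_r\rangle,\quad\text{where } p_k=\TT_{i_1}\cdots\TT_{i_{k-1}}f_{i_k}.
\]
In particular, $\Neg\subset\TT_\ttb\Neg$, and $f_i\in\TT_\ttb\Neg$ whenever $\sigma_i\pre\ttb$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:action}, $\TT_i^{-1}\Neg\subset\Neg$, that is, $\Neg\subset\TT_i\Neg$. Moreover, $\TT_i$ sends $f_{i,-1}$ to $f_i$, and every other generator of $\Neg$ into $\Neg$. Hence $\TT_i\Neg=\Neg\langle f_i\rangle$. It follows that $\TT_{\ttb\sigma_i}\Neg=(\TT_\ttb\Neg)\langle\TT_\ttb f_i\rangle$, and we conclude by induction on $r$.
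\end{proof}

\section{Faithfulness}

We now come to the theorem of Kashiwara, Kim, Oh and Park \cite[Theorem 4.1]{KKOP25}, which we state in the stronger form that their proof also gives.

\begin{theorem}\label{thm:main}
If $\ttb\in\ttB$ and $\TT_\ttb\Neg=\Neg$, then $\ttb=1$. In particular, $\ttB$ acts faithfully on $\hA$.
\end{theorem}

The only computation is in the following lemma. It is a rank two form of the known fact that the positive lift of the longest element shifts the generators of $\hA$ (see \cite[Lemma 4.4]{OP}); we derive it directly from Theorem~\ref{thm:action}.

\begin{lemma}\label{lem:rank2}
For $i\ne j$, we have $\TT_{\Delta_{i,j}}\Neg\subset\Neg\langle f_i,f_j\rangle$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gen}, it suffices to show that the first $m_{i,j}$ terms of each of the sequences
\begin{equation}\label{eq:seq}
f_i,\ \TT_jf_i,\ \TT_i\TT_jf_i,\ \dots\qquad\text{and}\qquad f_j,\ \TT_if_j,\ \TT_j\TT_if_j,\ \dots
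\end{equation}
lie in the subalgebra generated by $f_i$ and $f_j$. If $\sfc_{i,j}=0$, this holds because $\TT_jf_i=f_i$ and $\TT_if_j=f_j$. Otherwise, after exchanging $i$ and $j$ if necessary, we have $\sfc_{j,i}=-1$ and $a:=-\sfc_{i,j}\in\{1,2,3\}$. Define elements of this subalgebra by
\[
u_0=v_0=f_j,\qquad u_{n+1}=[f_i,u_n]_q,\qquad v_{n+1}=[v_n,f_i]_q.
\]
We write $x\by{k}y$ to mean $\TT_kx\in\bfk y$.

\smallskip\noindent
(a) We first show that
\begin{equation}\label{eq:Ti}
v_n\by{i}u_{a-n}\qquad(0\le n\le a).
\end{equation}
Since $u_{n+1}=f_iu_n-q_i^{a-2n}u_nf_i$, the $q$-binomial theorem gives
\[
u_a=[a]_i!\sum_{r+s=a}(-q_i)^sf_i^{(r)}f_jf_i^{(s)},
\]
which proves the case $n=0$. For homogeneous $x$ and $t=q^{(\alpha_i,\wt(x))}$, the rule \eqref{eq:Leibniz} yields
\[
\rmE_i\bigl([f_i,x]_q\bigr)=[f_i,\rmE_i(x)]_q+(1-q_i^2)(t^{-1}-t)\,x.
\]
As $\rmE_i(u_0)=0$, it follows that $\rmE_i(u_n)\in\bfk u_{n-1}$ for all $n\ge1$. By \eqref{eq:bracket}, we have $\TT_iv_{n+1}=[\TT_iv_n,f_{i,1}]_q=\rmE_i(\TT_iv_n)$, so \eqref{eq:Ti} follows by induction on $n$.

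\smallskip\noindent
(b) Since $\sfc_{j,i}=-1$, Theorem~\ref{thm:action} reads $\TT_jf_i=\kappa_jv_1$ and $\TT_j^{-1}f_i=\kappa_ju_1$. Thus $f_i\by{j}v_1$ and $u_1\by{j}f_i$. Taking brackets and using \eqref{eq:bracket}, we get in turn
\[
u_2\by{j}[v_1,f_i]_q=v_2,\qquad u_3\by{j}[v_1,v_2]_q,\qquad [u_2,u_1]_q\by{j}[v_2,f_i]_q=v_3.
\]

\smallskip\noindent
(c) By (a), (b) and \eqref{eq:bracket}, the first $m_{i,j}$ terms of the sequences \eqref{eq:seq} are scalar multiples of the following elements:
\begin{align*}
a=1:\quad& f_i\by{j}v_1\by{i}f_j,\\
& f_j\by{i}u_1\by{j}f_i;\\[.5ex]
a=2:\quad& f_i\by{j}v_1\by{i}u_1\by{j}f_i,\\
& f_j\by{i}u_2\by{j}v_2\by{i}f_j;\\[.5ex]
a=3:\quad& f_i\by{j}v_1\by{i}u_2\by{j}v_2\by{i}u_1\by{j}f_i,\\
& f_j\by{i}u_3\by{j}[v_1,v_2]_q\by{i}[u_2,u_1]_q\by{j}v_3\by{i}f_j.
\end{align*}
All of them lie in the subalgebra generated by $f_i$ and $f_j$.
\end{proof}

\begin{proposition}\label{prop:order}
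Let $\ttx,\tty\in\ttB^+$. If $\TT_\ttx\Neg\subset\TT_\tty\Neg$, then $\ttx\pre\tty$.
\end{proposition}

\begin{proof}
We argue by induction on $\ell(\tty)$, for all $\ttx$ at once. We may assume $\ttx\ne1$, and choose $i$ with $\sigma_i\pre\ttx$. Lemma~\ref{lem:gen} gives $f_i\in\TT_\ttx\Neg\subset\TT_\tty\Neg$. Hence $\tty\ne1$ by \eqref{eq:notin}, which settles the case $\ell(\tty)=0$ and allows us to choose $j$ with $\sigma_j\pre\tty$.

For any $k\in I$ and $\ttz\in\ttB^+$, the induction hypothesis applied to $\sigma_k^{-1}\ttz$ and $\sigma_k^{-1}\tty$ shows:
\begin{equation}\label{eq:cancel}
\text{if $\sigma_k\pre\ttz$, $\sigma_k\pre\tty$ and $\TT_\ttz\Neg\subset\TT_\tty\Neg$, then $\ttz\pre\tty$.}
\end{equation}

We claim that $\sigma_i\pre\tty$. This is clear if $j=i$, so let $j\ne i$. The subalgebra $\TT_\tty\Neg$ contains $f_i$, and it contains $\Neg$ and $f_j$ by Lemma~\ref{lem:gen}. Therefore Lemma~\ref{lem:rank2} gives
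\[
\TT_{\Delta_{i,j}}\Neg\subset\Neg\langle f_i,f_j\rangle\subset\TT_\tty\Neg.
\]
Since $\sigma_j\pre\Delta_{i,j}$, we can apply \eqref{eq:cancel} with $(k,\ttz)=(j,\Delta_{i,j})$ to get $\Delta_{i,j}\pre\tty$. Since also $\sigma_i\pre\Delta_{i,j}$, the claim follows.

Now \eqref{eq:cancel} with $(k,\ttz)=(i,\ttx)$ gives $\ttx\pre\tty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:frac}, write $\ttb=\ttx^{-1}\tty$ with $\ttx,\tty\in\ttB^+$. Then $\TT_\ttx\Neg=\TT_\tty\Neg$. Proposition~\ref{prop:order} gives both $\ttx\pre\tty$ and $\tty\pre\ttx$, so $\ttx=\tty$ and $\ttb=1$.
\end{proof}

\end{document}
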